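\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\newcommand{\be}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bwedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\rk}{rk}
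\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\crem}{crem}

\title[Tautological bundles of arbitrary matroids]{Rigidity and cohomologies of tautological bundles\\ of arbitrary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every matroid has tautological Chern classes on the permutohedral variety. We show that every nef vector bundle with these Chern classes is, up to a trivial summand, the tautological quotient bundle of a realization of the matroid. No torus action is assumed, and the characteristic is arbitrary. We also determine which of Eur's vanishing theorems for tautological bundles survive without a realization. The theorem on exterior powers holds for every equivariant bundle in the tautological $K$-class of every matroid. The theorem on symmetric powers holds only for the bundles that come from realizations.
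\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ and a ground set $E=\{1,\dots,n\}$. Let $X_E$ be the permutohedral variety over $\kk$, with its action of the torus $T=(\kk^*)^E$. To a subspace $L\subseteq\kk^E$, Berget, Eur, Spink, and Tseng \cite{BEST23} attached an exact sequence of $T$-equivariant vector bundles
\[
0\to\cS_L\to\cO_{X_E}^{\oplus E}\to\cQ_L\to0,
\]
in which $\cS_L$ has fiber $t^{-1}L$ over the image of $t\in T$. The equivariant $K$-classes of $\cS_L$ and $\cQ_L$ are determined by the matroid of $L$. The formulas for them define classes $[\cS_\M]$ and $[\cQ_\M]$ for every matroid $\M$ on $E$, and hence a total Chern class $c(\cQ_\M)$ in the Chow ring of $X_E$. Our matroid terminology follows \cite{Oxl11}.

The bundle $\cQ_L$ is globally generated. Numerically, $[\cQ_\M]$ behaves like the class of a globally generated bundle even when $\M$ has no realization. For instance, its Chern classes satisfy log-concavity inequalities \cite{BEST23}, its Schur numbers are nonnegative \cite{LS26}, and related Euler characteristics have the signs that vanishing theorems predict \cite{EFL25,Wan26}.

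\smallskip
We ask whether a vector bundle is responsible for this behavior. Which bundles have the Chern classes of $\cQ_\M$, and how positive can they be?

\smallskip
Our main result classifies the nef ones.

\begin{thm}\label{thm:main}
Let $\M$ be any matroid of rank $r$ on $E$. Let $\cE$ be a vector bundle on $X_E$, not assumed to be equivariant, of rank $n-r+a$ with $a\ge0$ and with $c(\cE)=c(\cQ_\M)$. The following are equivalent.
\begin{enumerate}
\item $\cE$ is nef.
\item $H^i(\Sym^p\cE\otimes\cL)=0$ for all $i>0$, all $p\ge0$, and all nef line bundles $\cL$.
\item $\cE\simeq\cQ_L\oplus\cO_{X_E}^{\oplus a}$ for a realization $L\subseteq\kk^E$ of $\M$.
\end{enumerate}
In (3), the subspace $L$ is unique up to the action of $T$.
\end{thm}

Adding a trivial summand changes neither nefness nor Chern classes, so we obtain the following.

\begin{cor}\label{cor:realizable}
A matroid $\M$ is realizable over $\kk$ if and only if $c(\cQ_\M)$ is the total Chern class of a nef vector bundle on $X_E$. The map $L\mapsto\cQ_L$ is a bijection from $T$-orbits of realizations of $\M$ to isomorphism classes of such bundles of rank $n-r$.
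\end{cor}

For example, the class of the Fano matroid is the Chern class of a nef bundle exactly in characteristic $2$. The class of the non-Pappus matroid is never one, although it satisfies all the inequalities mentioned above.

\smallskip
If we do not ask for nefness, then every matroid does have tautological bundles.

\begin{defn}\label{defn:taut}
A \emph{tautological subbundle} of a matroid $\M$ is a $T$-equivariant vector bundle $\cS$ on $X_E$ with equivariant $K$-class $[\cS_\M]$. A \emph{tautological quotient bundle} of $\M$ is a $T$-equivariant vector bundle $\cQ$ with equivariant $K$-class $[\cQ_\M]$.
\end{defn}

These exist for every $\M$ over every field (Proposition~\ref{prop:systems}). In spite of the names, we do not require any map to or from $\cO_{X_E}^{\oplus E}$.

Eur proved that the exterior powers of $\cS_L$ and $\cQ_L$, and the symmetric powers of $\cQ_L$, have no higher cohomology \cite[Theorems 1.2 and 1.3]{Eur23}. He asked which sheaf-theoretic properties of realizations extend to all matroids \cite[Section 5]{Eur23}. For his two theorems, the answers are opposite.

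\begin{thm}\label{thm:ext}
Let $\cS$ and $\cQ$ be any tautological subbundle and quotient bundle of any matroid $\M$. All exterior powers of $\cS$, $\cQ$, $\cS^\vee$, and $\cQ^\vee$ have vanishing higher cohomologies. Moreover,
\begin{align*}
h^0(\bwedge^p\cS)&=\tbinom{|\mathrm{coloops}(\M)|}{p}, &
h^0(\bwedge^p\cQ)&=\#\{\text{spanning sets of $\M$ of size $n-p$}\},\\
h^0(\bwedge^p\cQ^\vee)&=\tbinom{|\mathrm{loops}(\M)|}{p}, &
h^0(\bwedge^p\cS^\vee)&=\#\{\text{independent sets of $\M$ of size $p$}\}.
\end{align*}
\end{thm}

\begin{thm}\label{thm:sym}
Let $\cQ$ be a tautological quotient bundle of a matroid $\M$ of rank $r$. If
\[
H^{p-1}(\Sym^p\cQ)=0\quad\text{for all }2\le p\le n-r,
\]
then $\cQ\simeq\cQ_L$ for a realization $L\subseteq\kk^E$ of $\M$.
\end{thm}

The cohomological degree $p-1$ in Theorem~\ref{thm:sym} is the largest one in which any functor of degree $p$ can have cohomology, as the next theorem shows. By a \emph{polynomial functor of degree $d$} we mean the operation on vector bundles given by a homogeneous polynomial representation of degree $d$ of the general linear group. Tensor, symmetric, exterior, and divided powers are examples.

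\begin{thm}\label{thm:degree}
Let $\cV$ be a direct sum of tautological subbundles and quotient bundles of arbitrary matroids on $E$. Let $\Phi$ be a polynomial functor of degree $d\ge1$, and $\cL$ a nef line bundle. Then
\[
H^i(\Phi(\cV)\otimes\cL)=0\quad\text{and}\quad H^i(\Phi(\cV^\vee)\otimes\cL)=0\quad\text{for all }i\ge d.
\]
\end{thm}

We prove Theorems~\ref{thm:ext}, \ref{thm:sym}, and \ref{thm:degree} one torus weight at a time, by retracting the Boolean lattice of $E$ onto small subposets. For Theorem~\ref{thm:main}, the main task is to produce a torus action. We push the dual of a nef bundle forward along $X_E\to X_{E\setminus n}$, which presents the bundle as an extension of a pullback by a line bundle. We then show that every class in the relevant $\Ext$ group is $T$-invariant.

\smallskip
We give two applications to the wonderful compactification $W_L\subseteq X_E$ of a loopless $L\subseteq\kk^E$. The first answers the first part of \cite[Question 5.3]{Eur23}.

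\begin{cor}\label{cor:immaculate}
Let $L$ realize $\M$, and let $\M'$ be a loopless elementary quotient of $\M$, realizable or not. Then the line bundle $\det[\cQ_\M]\otimes\det[\cQ_{\M'}]^{-1}$ has no nonzero cohomology on $W_L$.
\end{cor}

The variety $W_L$ is the zero locus of a regular section of $\cQ_L$, and its log canonical bundle is the restriction of $\det\cQ_L$. The second application therefore extends \cite[Corollary 1.7]{Eur23} to all matroids, with a Koszul complex in the role of $\cO_{W_L}$. Here $\mathrm T_\M$ is the Tutte polynomial.

\begin{cor}\label{cor:logcan}
Every matroid $\M$ has a tautological quotient bundle $\cQ$ with a global section whose Koszul complex $\cK=[\cdots\to\bwedge^2\cQ^\vee\to\cQ^\vee\to\cO_{X_E}]$ satisfies
\[
\HH^i(\cK\otimes\det\cQ)=0\quad\text{for all }i\ne0,\qquad\text{and}\qquad\dim\HH^0(\cK\otimes\det\cQ)=\mathrm T_\M(1,0).
\]
\end{cor}

\subsection*{Previous works}
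The closest antecedent of Corollary~\ref{cor:realizable} is Huh's theorem that a loopless matroid is realizable if and only if its Bergman class is the class of a subvariety of $X_E$ \cite{Huh14}; see also \cite{KP11}. The Bergman class is the top Chern class of $\cQ_\M$ \cite{BEST23}. However, a nef bundle need not have any sections, so it does not supply such a subvariety. For uniform matroids of rank or corank one, the classification in Theorem~\ref{thm:main} amounts to that of nef bundles with $c_1=1$ on projective space \cite{PSW92}. Payne \cite{Pay08} related matroid realization spaces to moduli of \emph{equivariant} bundles on toric varieties.

Our use of the map $X_E\to X_{E\setminus n}$ and of Grauert's theorem is taken from \cite{Eur23}, where it is applied to $\cS_L$ and $\cQ_L$. For realizations, further vanishing theorems appear in \cite{BF22,EFL25}. Tropical substitutes for the tautological bundles of arbitrary matroids are studied in \cite{KaM24,KhM24,CK26}. The bundles considered here are algebraic vector bundles.

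\subsection*{Organization}
Section~\ref{sec:perm} describes tautological bundles and their cohomologies in terms of systems of subspaces. Section~\ref{sec:proof} proves the four theorems. Section~\ref{sec:wndcpt} proves the two applications, and Section~\ref{sec:ques} lists what we leave open.

\section{Permutohedral varieties}\label{sec:perm}

The fan of $X_E$ lies in $\mathbb R^E/\mathbb R\be_E$, where $\be_S=\sum_{i\in S}\be_i$. We index its rays by the vectors $-\be_S\equiv\be_{E\setminus S}$ for $\varnothing\ne S\subsetneq E$, and write $Z_S$ for the corresponding divisors. Cones correspond to chains of such subsets. For $m\in\ZZ^E$, put $m(S)=\sum_{i\in S}m_i$. If $m(E)=0$, then $t^m$ is a rational function on $X_E$, of order $-m(S)$ along $Z_S$. The Cremona involution $\crem$, induced by $t\mapsto t^{-1}$, exchanges $Z_S$ and $Z_{E\setminus S}$.

We recall Klyachko's description of equivariant bundles \cite[Theorem 2.2.1]{Kly90}. It is stated for the dense torus $T/\kk^*$, and applies to $T$ after a twist by a character. An equivariant bundle $\cW$ on which the diagonal $\kk^*\subseteq T$ acts by a single character is given by
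\begin{itemize}
\item an integer $d$ and a vector space $W$, and
\item for each $\varnothing\ne S\subsetneq E$, a finite decreasing filtration $(F_S^jW)_{j\in\ZZ}$,
\end{itemize}
such that the filtrations along any chain have a common splitting. The sections of $\cW$ over the dense torus are spanned by the symbols $t^mw$ with $m(E)=d$ and $w\in W$. Such a section is regular along $Z_S$ if and only if $w\in F_S^{m(S)}W$. Duals, tensor products, and symmetric and exterior powers carry the induced filtrations.

In particular, a function $\varphi\colon2^E\to\ZZ$ with $\varphi(\varnothing)=0$ defines a line bundle $\cO(\varphi)$. It has $d=\varphi(E)$, and $t^m$ is regular along $Z_S$ if and only if $m(S)\le\varphi(S)$. Every line bundle has this form, and $\cO(\varphi)$ is nef if and only if $\varphi$ is submodular \cite[Section 2.7]{BEST23}.

\smallskip
Fix $\cW$ as above and a weight $m$ with $m(E)=d$. Define subspaces of $W^\vee$ by
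\[
A_S=\big(F_S^{m(S)}W\big)^\perp\quad\text{for }\varnothing\ne S\subsetneq E,\qquad A_\varnothing=A_E=0.
\]
For a subposet $\cP\subseteq2^E$, let $C_\bullet(\cP)$ be the chain complex with
\[
C_0(\cP)=W^\vee\qquad\text{and}\qquad C_i(\cP)=\bigoplus_{S_1\subsetneq\cdots\subsetneq S_i\text{ in }\cP}A_{S_1}\cap\cdots\cap A_{S_i},
\]
and with the simplicial differential. Sets $S$ with $A_S=0$ contribute nothing to it. Klyachko's formula for cohomology \cite[Theorem 4.1.1]{Kly90}, in dual form, says that
\begin{equation}\label{eq:klyachko}
H^i(X_E,\cW)_m^\vee\simeq H_i\big(C_\bullet(2^E)\big).
\end{equation}
We compute the right side with the following version of two standard facts about posets.

\begin{lem}\label{lem:retract}
Let $\cP\subseteq2^E$ be a subposet.
\begin{enumerate}
\item Let $\pi\colon\cP\to\cP$ be order-preserving and idempotent, with $\pi(S)\subseteq S$ for all $S$ or $\pi(S)\supseteq S$ for all $S$. If $A_S\subseteq A_{\pi(S)}$ for all $S\in\cP$, then $C_\bullet(\pi(\cP))\hookrightarrow C_\bullet(\cP)$ is a homotopy equivalence.
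\item If $\cP$ has a least or a greatest element $S$, and $A_S=W^\vee$, then $C_\bullet(\cP)$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $C_\bullet(\cP)$ is a subcomplex of the augmented chain complex of the order complex of $\cP$ with coefficients in $W^\vee$. The map $\pi_*$, and the prism homotopy from the identity to $\pi_*$, send a chain $(S_1,\dots,S_i)$ to a combination of chains whose members are among the $S_j$ and the $\pi(S_j)$. So both preserve $C_\bullet(\cP)$, which proves (1). In (2), the contracting homotopy that adjoins $S$ to a chain preserves $C_\bullet(\cP)$.
\end{proof}

In case (1) we say that we \emph{retract along $\pi$}. In case (2) we call $S$ a \emph{cone point}.

\begin{defn}\label{defn:system}
A \emph{system} on $E$ is a finite-dimensional vector space $V$ with subspaces $(V_S)_{S\subseteq E}$ such that $V_\varnothing=0$, $V_E=V$, and $V_S\subseteq V_{S'}$ whenever $S\subseteq S'$. Its \emph{dimension function} is $S\mapsto\dim V_S$. It is \emph{spanned} if $V_S=\sum_{i\in S}V_i$ for all $S$. Its bundle $\cV$ is given by $d=1$ and
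\[
F_S^0V=V,\qquad F_S^1V=V_S,\qquad F_S^2V=0.
\]
\end{defn}

To see that the filtrations split, take a maximal chain $\varnothing=S_0\subset\cdots\subset S_n=E$ with $S_j=S_{j-1}\cup i_j$, and choose complements $V_{S_j}=V_{S_{j-1}}\oplus U_j$. On the affine chart of this chain,
\begin{equation}\label{eq:chart}
\cV\text{ is freely generated by }\ t_{i_1}U_1\oplus\cdots\oplus t_{i_n}U_n.
\end{equation}

\begin{lem}\label{lem:operations}
Let $V$ be a system with dimension function $\delta$.
\begin{enumerate}
\item The equivariant $K$-class of $\cV$ depends only on $\delta$. We denote it $\kappa(\delta)$. It is additive in $\delta$, and $\det\cV\simeq\cO(\delta)$.
\item A subspace $V'\subseteq V$ gives systems $(V'\cap V_S)_S$ on $V'$ and $((V_S+V')/V')_S$ on $V''=V/V'$. Their bundles form an exact sequence $0\to\cV'\to\cV\to\cV''\to0$.
\item The bundle $\crem^*\cV^\vee$ is isomorphic to the bundle of the system $\big((V_{E\setminus S})^\perp\big)_S$ on $V^\vee$.
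\end{enumerate}
\end{lem}

\begin{proof}
An equivariant $K$-class on $X_E$ is determined by its restrictions to the fixed points, so (1) follows from \eqref{eq:chart}. For (2), choose each $U_j$ to contain a complement of $V'\cap V_{S_{j-1}}$ in $V'\cap V_{S_j}$. For (3), note that $\cV^\vee$ is freely generated by the spaces $t_{i_j}^{-1}U_j^\vee$. The Cremona involution replaces $t_{i_j}^{-1}$ by $t_{i_j}$, and the chain by the chain of complements.
\end{proof}

\begin{prop}\label{prop:systems}
Let $\M$ be a matroid on $E$, and $\N=\M^\perp$ its dual.
\begin{enumerate}
\item The tautological quotient bundles of $\M$ are the bundles of the systems with dimension function $\rk_\N(S)$. The tautological subbundles are those of the systems with dimension function $|S|-\rk_\N(S)$. Both kinds exist.
\item A system with dimension function $\rk_\N$ that is spanned has bundle $\cQ_L$ for a realization $L$ of $\M$. Every $\cQ_L$ arises in this way.
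\end{enumerate}
\end{prop}

\begin{proof}
Consider the fixed point of a maximal chain as above. In our indexing, the definition in \cite[Section 3.1]{BEST23} says that $[\cQ_\M]$ restricts there to the sum of the characters of those $t_{i_j}$ with $\rk_\N(S_j)>\rk_\N(S_{j-1})$. The class $[\cS_\M]$ restricts to the sum of the characters of the other $t_{i_j}$. By \eqref{eq:chart}, systems with the stated dimension functions have these classes.

Conversely, suppose that an equivariant bundle has one of these classes, and let $B\subseteq E$ index its characters at the fixed point of a maximal chain. Then $d=1$, and $W$ has a basis $(w_i)_{i\in B}$ such that the $t_iw_i$ freely generate the bundle on the chart. So, for $S$ in the chain, we have $F_S^0W=W$ and $F^2_SW=0$, while $F_S^1W$ is spanned by the $w_i$ with $i\in B\cap S$. Any two nested subsets lie on a common maximal chain. Hence the spaces $F_S^1W$ form a system with the stated dimension function. For existence, fix a complete flag and let $V_S$ be its member of the required dimension.

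For (2), choose a vector $v_i$ spanning $V_i$ for each $i$. If the system is spanned, then the $v_i$ represent $\N$. So the kernel $L$ of the map $\kk^E\to V$ with $\be_i\mapsto v_i$ realizes $\M$. By \eqref{eq:chart}, the sections $t_iv_i$ generate $\cV$. The kernel of the resulting surjection $\cO^{\oplus E}\to\cV$ has fiber $t^{-1}L$ over the image of $t$, so $\cV\simeq\cQ_L$. A given $L$ arises from $V=\kk^E/L$.
\end{proof}

Finally, for $n\ge2$, let $f\colon X_E\to X_{E\setminus n}$ be the toric morphism that forgets $t_n$. It is flat and projective, and its fibers are chains of smooth rational curves \cite[Corollary 2.4]{Eur23}. In particular, $Rf_*\cO_{X_E}=\cO_{X_{E\setminus n}}$. If $V'$ is a system on $E\setminus n$, then \eqref{eq:chart} shows that $f^*\cV'$ is the bundle of the system $(V'_{S\setminus n})_{S\subseteq E}$. A general fiber of $f$ meets each of $Z_n$ and $Z_{E\setminus n}$ transversely in one point, and meets no other $Z_S$. So $\cO(\varphi)$ has degree
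\begin{equation}\label{eq:fiberdegree}
\varphi(n)+\varphi(E\setminus n)-\varphi(E)
\end{equation}
on every fiber of $f$.

\section{Proofs of the main theorems}\label{sec:proof}

We begin with the equivariant statements. Theorem~\ref{thm:ext} uses only the fact that a rank function grows by at most one when an element is added.

\begin{prop}\label{prop:ext}
Let $V$ be a system such that $\dim V_{S\cup e}\le\dim V_S+1$ for all $S$ and $e$. Then $H^i(\bwedge^p\cV)=0$ for all $i>0$, and
\[
H^0(\bwedge^p\cV)=\bigoplus_{\substack{I\subseteq E\\|I|=\dim V_I=p}}t^{\be_I}\,\bwedge^pV_I.
\]
\end{prop}

\begin{proof}
Let $W=\bwedge^pV$, and fix a weight $m$ with $m(E)=p$. Then $A_S=W_S^\perp$, where $W_S$ is spanned by the wedge products with at least $m(S)$ factors in $V_S$. There are three cases.

Suppose that $m_e<0$ for some $e$. Then $W_{S\setminus e}\subseteq W_S$ for all $S$, so we may retract along $S\mapsto S\setminus e$. Since $m(E\setminus e)>p$, we have $W_{E\setminus e}=0$. So $E\setminus e$ is a cone point, and there is no cohomology of weight $m$.

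Suppose that $m_e\ge2$ for some $e$. Since $V_S$ has codimension at most one in $V_{S\cup e}$, a wedge product with $j$ factors in $V_{S\cup e}$ can be rewritten with at least $j-1$ factors in $V_S$. Thus $W_{S\cup e}\subseteq W_S$, and we may retract along $S\mapsto S\cup e$. Since $\dim V_e\le1$, we have $W_e=0$. So $\{e\}$ is a cone point, and again there is no cohomology.

In the remaining case, $m=\be_I$ with $|I|=p$. Then $W_{S\cap I}\subseteq W_S$, and we retract along $S\mapsto S\cap I$. Choose a complement $V=V_I\oplus U$. It gives a decomposition $W=\bwedge^pV_I\oplus W'$, where $W'$ is spanned by the products with a factor in $U$. Each $W_J$ with $J\subseteq I$ respects this decomposition, so $C_\bullet(2^I)$ splits into two summands.

Since $W_I=\bwedge^pV_I$, the set $I$ is a cone point for the summand belonging to $W'$. The other summand is zero unless $\dim V_I=p$. If $\dim V_I=p$, then $\dim V_J=|J|$ for all $J\subseteq I$, so the line $\bwedge^pV_I$ lies in every $W_J$. This summand is then one-dimensional and sits in degree zero. We conclude by \eqref{eq:klyachko}.
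\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By Proposition~\ref{prop:systems} and Lemma~\ref{lem:operations}(3), the bundles $\cS$, $\cQ$, $\crem^*\cQ^\vee$, and $\crem^*\cS^\vee$ come from systems with dimension functions
\[
|S|-\rk_{\M^\perp}(S),\qquad\rk_{\M^\perp}(S),\qquad|S|-\rk_\M(S),\qquad\rk_\M(S).
\]
Proposition~\ref{prop:ext} applies to all four. The condition $\dim V_I=|I|$ says, respectively, that $I$ consists of coloops of $\M$, that $E\setminus I$ is spanning, that $I$ consists of loops, and that $I$ is independent.
\end{proof}

Next we detect systems that are not spanned, in two ways.

\begin{lem}\label{lem:notspanned}
Let $V$ be a system that is not spanned. Let $I$ be a minimal subset with $V_I\ne\sum_{i\in I}V_i$, and let $p=|I|$. Then $p\ge2$, the bundle $\cV$ is not nef, and $H^{p-1}(\Sym^p\cV)\ne0$.
\end{lem}

\begin{proof}
It is clear that $p\ge2$. Choose $\lambda\in V^\vee$ that vanishes on $\sum_{i\in I}V_i$ but not on $V_I$. By minimality, $\lambda$ vanishes on $V_J$ for every $J\subsetneq I$.

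Apply Lemma~\ref{lem:operations}(2) to $\ker\lambda$. We obtain a surjection $\cV\to\cO(h)$, where $h(S)=\dim\lambda(V_S)$. For $i\in I$ we have $h(i)+h(I\setminus i)=0<h(I)$. So $h$ is not submodular, and neither $\cO(h)$ nor $\cV$ is nef.

Now let $W=\Sym^pV$ and $m=\be_I$. The space $A_S$ annihilates the products with at least $|S\cap I|$ factors in $V_S$. As before, we may retract along $S\mapsto S\cap I$. Regard $W$ as a space of polynomials on $V^\vee$, and let $\varepsilon\in W^\vee$ be evaluation at $\lambda$. Then $\varepsilon\in A_J$ for all $\varnothing\ne J\subsetneq I$, but $\varepsilon\notin A_I$.

The order complex of the nonempty proper subsets of $I$ is a sphere of dimension $p-2$. Its fundamental cycle, with coefficient $\varepsilon$, is a cycle $z\in C_{p-1}(2^I)$. Every chain that contributes to $C_p(2^I)$ contains $I$, so every boundary in $C_{p-1}(2^I)$ has all its coefficients in $A_I$. Hence $z$ is not a boundary.
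\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Write $\cQ=\cV$ for a system with dimension function $\rk_{\M^\perp}$. Suppose that it is not spanned, and take $I$ as in Lemma~\ref{lem:notspanned}. Then $V_{I\setminus i}\ne V_I$ for all $i\in I$, so $I$ is independent in $\M^\perp$. Thus $2\le|I|\le n-r$, and the lemma contradicts the hypothesis. So the system is spanned, and Proposition~\ref{prop:systems}(2) applies.
\end{proof}

We reduce Theorem~\ref{thm:degree} to the following statement about line bundles.

\begin{lem}\label{lem:monotone}
Let $\psi,h\colon2^E\to\ZZ$ vanish on $\varnothing$. Suppose that $\psi$ is submodular, and that $h$ is nondecreasing with $h(E)=d\ge1$. Then $H^i(\cO(\psi-h))=0$ for all $i\ge d$.
\end{lem}

\begin{proof}
Fix a weight $m$ with $m(E)=\psi(E)-d$, and put $s(S)=\psi(S)-m(S)$. The function $s$ is submodular. We have $A_S=\kk$ if $s(S)<h(S)$, and $A_S=0$ otherwise.

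The minimizers of $s$ among the supersets of a given set $S$ are closed under union. Let $\pi(S)$ be the largest one. The map $\pi$ is idempotent. It is also order-preserving. Indeed, if $S\subseteq S'$, then $s(\pi(S)\cap\pi(S'))\ge s(\pi(S))$. Submodularity gives $s(\pi(S)\cup\pi(S'))\le s(\pi(S'))$, and so $\pi(S)\subseteq\pi(S')$. Since $s(\pi(S))\le s(S)$ and $h(\pi(S))\ge h(S)$, we may retract along $\pi$.

The image of $\pi$ has least element $\pi(\varnothing)$, and $s$ is strictly increasing on it. If $A_{\pi(\varnothing)}=\kk$, then $\pi(\varnothing)$ is a cone point. Otherwise $s(\pi(\varnothing))\ge h(\pi(\varnothing))\ge0$. In that case, every $S$ in the image with $A_S\ne0$ satisfies $1\le s(S)\le d-1$. A chain of such sets has at most $d-1$ members, so the complex vanishes in degrees $i\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We prove the statement for the bundle $\cV$ of any system. This suffices, because a direct sum of systems is a system. Since $\crem$ preserves nefness, Lemma~\ref{lem:operations}(3) reduces us to the case of $\Phi(\cV^\vee)$.

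Choose a complete flag in $V$. By Lemma~\ref{lem:operations}(2), it filters $\cV^\vee$ by line bundles $\cO(-h_j)$, where each $h_j$ is nondecreasing with $h_j(E)=1$. This reduces the structure group of $\cV^\vee$ to a Borel subgroup. As a module over that subgroup, the representation $\Phi$ is filtered by its weights, and each weight is a sum of $d$ weights of the standard representation. So $\Phi(\cV^\vee)$ is filtered by line bundles of the form $\cO(-h_{j_1}-\cdots-h_{j_d})$. Now apply Lemma~\ref{lem:monotone}.
\end{proof}

We turn to Theorem~\ref{thm:main}. The next lemma is the source of the torus action.

\begin{lem}\label{lem:invariant}
Let $V$ be a system, and let $g\colon2^E\to\{0,1\}$ be nondecreasing with $g(\varnothing)=0$ and $g(E)=1$. Then $T$ acts trivially on $\Ext^i(\cV,\cO(g))$ for all $i>0$.
\end{lem}

\begin{proof}
We apply \eqref{eq:klyachko} to $\cW=\cV^\vee\otimes\cO(g)$, for which $d=0$ and $W^\vee=V$. For a weight $m$ with $m(E)=0$, we have
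\[
A_S=\begin{cases}0&\text{if }m(S)<g(S),\\V_S&\text{if }m(S)=g(S),\\V&\text{if }m(S)>g(S).\end{cases}
\]
Suppose that $m\ne0$, and let $P=\{e:m_e>0\}$, which is nonempty. Adding an element of $P$ to $S$ does not decrease $m(S)-g(S)$. So $A_S\subseteq A_{S\cup P}$, and we may retract along $S\mapsto S\cup P$. If $m(P)>g(P)$, then $P$ is a cone point.

Otherwise $m(P)=g(P)=1$, so that $m=\be_j-\be_k$ and $P=\{j\}$ for some $j\ne k$. For $S\ni j$, we then have $A_S=0$ if $k\in S$, and $A_S=V_S$ if $k\notin S$. Discard the sets that contain $k$, and retract along the constant map $S\mapsto E\setminus k$. What remains is the inclusion $V_{E\setminus k}\hookrightarrow V$, in degrees $1$ and $0$. It has no homology in positive degrees.
\end{proof}

The following lemma describes nef bundles of small degree on the fibers of $f$.

\begin{lem}\label{lem:descend}
Let $\cE$ be a vector bundle on $X_E$ whose restriction to each fiber of $f$ is nef of degree $\epsilon\in\{0,1\}$. Then $R^if_*(\cE^\vee)=0$ for $i>0$, and $f_*(\cE^\vee)$ is locally free of rank $\operatorname{rank}\cE-\epsilon$. Writing $\cE'=(f_*(\cE^\vee))^\vee$, the natural map $\cE\to f^*\cE'$ is surjective.
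\end{lem}

\begin{proof}
Let $C$ be a fiber. On each component of $C$, the bundle $\cE$ is a sum of line bundles of nonnegative degree. The total degree is $\epsilon$. So $\cE$ is trivial on every component, except that, when $\epsilon=1$, it is the sum of $\cO(1)$ and a trivial bundle on exactly one component. Let $C_0$ be that component, or any component if $\epsilon=0$.

Since $C$ is a chain, each section of $\cE^\vee$ on $C_0$ extends uniquely to $C$. Hence $h^0(C,\cE^\vee)=\operatorname{rank}\cE-\epsilon=\chi(C,\cE^\vee)$, and $H^1(C,\cE^\vee)=0$. Moreover, a nonzero section of $\cE^\vee$ on $C$ vanishes nowhere. By Grauert's theorem \cite[Corollary III.12.9]{Har77}, the higher direct images vanish, and $f_*(\cE^\vee)$ is locally free with fibers $H^0(C,\cE^\vee)$. So $f^*f_*(\cE^\vee)\to\cE^\vee$ is injective on the fiber over every point of $X_E$, and its dual is surjective.
\end{proof}

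\begin{prop}\label{prop:rigid}
Let $\N$ be a matroid on $E$, and let $a\ge0$. Let $\cE$ be a nef vector bundle with $[\cE]=\kappa(\rk_\N)+a[\cO]$ in the non-equivariant Grothendieck group $K(X_E)$. Then $\cE\simeq\cV\oplus\cO^{\oplus a}$ for a spanned system $V$ with dimension function $\rk_\N$.
\end{prop}

\begin{proof}
We induct on $n$. If $n=1$, then $X_E$ is a point and every system is spanned. Let $n\ge2$, and put
\[
g(S)=\rk_\N(S)-\rk_{\N/n}(S\setminus n).
\]
If $n$ is a loop of $\N$, then $g=0$. Otherwise $g(S)$ equals $1$ when $n\in\cl_\N(S)$ and $0$ when $n\notin\cl_\N(S)$, so $g$ is the dimension function of a one-dimensional system. In either case, Lemma~\ref{lem:operations}(1) gives
\begin{equation}\label{eq:delcont}
[\cE]=f^*\kappa(\rk_{\N/n})+\kappa(g)+a[\cO].
\end{equation}
We have $\det\cE\simeq\cO(\rk_\N)$. By \eqref{eq:fiberdegree}, the degree $\epsilon$ of $\cE$ on the fibers of $f$ is $0$ if $n$ is a loop or a coloop of $\N$, and $1$ otherwise. Let $\cE\to f^*\cE'$ be the surjection of Lemma~\ref{lem:descend}. The quotient $f^*\cE'$ is nef, and $f$ is surjective, so $\cE'$ is nef.

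\smallskip
Suppose first that $n$ is a loop or a coloop, so that $\cE\simeq f^*\cE'$. Note that $f^*$ is injective on Grothendieck groups, because $Rf_*\cO=\cO$. If $n$ is a loop, then \eqref{eq:delcont} gives $[\cE']=\kappa(\rk_{\N/n})+a[\cO]$. By induction, $\cE'\simeq\cV'\oplus\cO^{\oplus a}$ for a spanned system $V'$ with dimension function $\rk_{\N/n}$, and we take $\cV=f^*\cV'$. If $n$ is a coloop, then $g(S)=|S\cap n|$, so $\cO(g)$ is trivial as a line bundle. By induction, $\cE'\simeq\cV'\oplus\cO^{\oplus(a+1)}$, and we take $\cV=f^*\cV'\oplus\cO(g)$. In both cases the system of $\cV$ is spanned, with dimension function $\rk_\N$.

\smallskip
Now suppose that $n$ is neither a loop nor a coloop. The line bundle $\cO(g)$ differs from $\det\cE$ by a pullback along $f$, so it is nef of degree $1$ on the fibers. By Lemma~\ref{lem:descend}, we have $Rf_*\cO(-g)=0$ and $Rf_*(\cE^\vee)=\cE'^\vee$. Dualizing \eqref{eq:delcont} and pushing it forward therefore gives
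\[
[\cE']=\kappa(\rk_{\N/n})+a[\cO].
\]
By induction, $\cE'\simeq\cV'\oplus\cO^{\oplus a}$ for a system $V'$ with dimension function $\rk_{\N/n}$. The kernel of $\cE\to f^*\cE'$ is a line bundle, and comparing determinants identifies it with $\cO(g)$. So we have an extension
\[
0\to\cO(g)\to\cE\to f^*\cV'\oplus\cO^{\oplus a}\to0.
\]
Proposition~\ref{prop:ext} gives $H^1(\cO(g))=0$. Hence $\cE\simeq\cE_0\oplus\cO^{\oplus a}$, where $\cE_0$ is an extension of $f^*\cV'$ by $\cO(g)$.

By Lemma~\ref{lem:invariant}, the class of this extension is $T$-invariant. Since $T$ is linearly reductive, an invariant class is the class of an equivariant extension. So $\cE_0$ has an equivariant structure, with equivariant $K$-class $f^*\kappa(\rk_{\N/n})+\kappa(g)=\kappa(\rk_\N)$. By Proposition~\ref{prop:systems}(1), it is the bundle of a system with dimension function $\rk_\N$. As $\cE_0$ is nef, Lemma~\ref{lem:notspanned} shows that this system is spanned.
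\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $K(X_E)$ is torsion-free, so a class in it is determined by its rank and its Chern classes. Thus $[\cE]=\kappa(\rk_{\M^\perp})+a[\cO]$. Propositions~\ref{prop:rigid} and \ref{prop:systems}(2) now show that (1) implies (3).

Assume (3). Then $\Sym^p\cE$ is a direct sum of symmetric powers of $\cQ_L$. Each $\Sym^q\cQ_L$ has a Koszul resolution whose term in homological degree $j$ is $\bwedge^j\cS_L\otimes\Sym^{q-j}\kk^E$. For $i>0$ we have $H^{i+j}(\bwedge^j\cS_L\otimes\cL)=0$. This is Theorem~\ref{thm:degree} when $j\ge1$, and Demazure vanishing \cite[Theorem 9.2.3]{CLS11} when $j=0$. So (2) holds.

Assume (2), and let $\cL$ be very ample. Since $\dim X_E=n-1$, the bundle $\Sym^p\cE\otimes\cL^{n-1}$ is $0$-regular with respect to $\cL$ for every $p$. It is therefore globally generated \cite[Theorem 1.8.5]{Laz04}. On the projective bundle of quotients of $\cE$, the class $c_1(\cO(1))+\frac{n-1}{p}c_1(\cL)$ is then nef for all $p\ge1$. Letting $p\to\infty$ gives (1).

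\smallskip
It remains to compare two realizations $L$ and $L'$ of $\M$. If $L'=tL$, then the automorphism $t$ of $\kk^E$ induces an isomorphism $\cQ_L\simeq\cQ_{L'}$. Conversely, suppose that $\cQ_L\oplus\cO^{\oplus a}\simeq\cQ_{L'}\oplus\cO^{\oplus a}$. Let $E_0$ be the set of elements that are not coloops of $\M$, and write $L=L_0\oplus\kk^{E\setminus E_0}$ and $L'=L_0'\oplus\kk^{E\setminus E_0}$.

By Proposition~\ref{prop:ext}, both bundles have $\kk^{E_0}\oplus\kk^a$ as their space of global sections. The sections that vanish at the image of $t\in T$ form the subspaces $t^{-1}L_0$ and $t^{-1}L_0'$. So the isomorphism induces $\gamma\in GL(\kk^{E_0}\oplus\kk^a)$ with $t\gamma t^{-1}L_0=L_0'$ for all $t$, where $T$ acts trivially on $\kk^a$. It follows that each weight component of $\gamma$ maps $L_0$ into $L_0'$.

Let $j\in E_0$ be an element that is not a loop, so that the $j$-th coordinate is nonzero on $L_0$. The space $L_0'$ contains no coordinate vector, and it meets $\kk^a$ only in zero. Hence the components of $\gamma$ of weights $t_i/t_j$, for $i\ne j$, and $1/t_j$ all vanish. That is, $\gamma\be_j$ is a nonzero multiple of $\be_j$. Since $L_0$ lies in the span of these $\be_j$, the subspace $L_0'=\gamma L_0$ is a $T$-translate of $L_0$.
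\end{proof}

\section{Wonderful compactifications}\label{sec:wndcpt}

Let $L\subseteq\kk^E$ be loopless, and let $W_L$ be the closure in $X_E$ of the intersection of $\PP L$ with the dense torus. By \cite[Theorem 7.10]{BEST23}, it is the zero scheme of a regular section of $\cQ_L$. So we have a Koszul resolution
\begin{equation}\label{eq:koszul}
\cdots\to\bwedge^2\cQ_L^\vee\to\cQ_L^\vee\to\cO_{X_E}\to\cO_{W_L}\to0.
\end{equation}
The first proof below follows that of \cite[Corollary 5.2]{Eur23}. Theorem~\ref{thm:ext} removes the need to realize the quotient.

\begin{proof}[Proof of Corollary~\ref{cor:immaculate}]
Put
\[
h(S)=\rk_{\M'^\perp}(S)-\rk_{\M^\perp}(S)=1+\rk_{\M'}(E\setminus S)-\rk_\M(E\setminus S).
\]
Since $\M'$ is an elementary quotient of $\M$, the function $h$ is nondecreasing, with $h(\varnothing)=0$ and $h(E)=1$. The line bundle in question is $\cO(-h)$.

The direct sum $\cQ'=\cQ_L\oplus\cO(h)$ is a tautological quotient bundle of $\M'$. As $\M'$ is loopless, Theorem~\ref{thm:ext} shows that $\bwedge^{p+1}\cQ'^\vee$ has no nonzero cohomology for any $p\ge0$. The same is then true of its summand $\bwedge^p\cQ_L^\vee\otimes\cO(-h)$. Now twist \eqref{eq:koszul} by $\cO(-h)$.
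\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logcan}]
Let $\N=\M^\perp$. For $S\subseteq E$, let
\[
G(S)=\big\{e\in E:e\notin\cl_\N(S\cup\{1,\dots,e-1\})\big\}
\]
be the set of elements that the greedy algorithm adds to make $S$ spanning. It shrinks as $S$ grows, and it has $\rk_\N(E)-\rk_\N(S)$ elements. Let $V$ have a basis $(w_e)_{e\in G(\varnothing)}$, and let $V_S$ be the span of the $w_e$ with $e\notin G(S)$. This is a system with dimension function $\rk_\N$. Let $\cQ$ be its bundle. Since $w_e\in V_e$, the sum $s=\sum_{e\in G(\varnothing)}t_ew_e$ is a global section of $\cQ$.

The complex $\cK\otimes\det\cQ$ is $(\bwedge^\bullet\cQ,\,s\wedge-)$, with $\det\cQ$ in degree zero. By Proposition~\ref{prop:ext}, its hypercohomology is the cohomology of its complex of global sections. That complex has a basis $\omega_I$ indexed by the independent sets $I$ of $\N$, where $\omega_I$ is $t^{\be_I}$ times the wedge product of the $w_e$ with $e\notin G(I)$. For $e\in G(I)$ we have $G(I\cup e)=G(I)\setminus e$, and so
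\[
s\wedge\omega_I=\sum_{e\in G(I)}\pm\,\omega_{I\cup e}.
\]
In particular, the complex is a direct sum over the bases $B$ of $\N$, where the summand of $B$ is spanned by the $\omega_I$ with $I\cup G(I)=B$.

Recall that $e\in B$ is \emph{internally active} if $\{1,\dots,e-1\}\subseteq\cl_\N(B\setminus e)$. Let $I\subseteq B$. If all elements of $B\setminus I$ are internally active, then they lie in $G(I)$, and so $I\cup G(I)=B$. Conversely, suppose that $I\cup G(I)=B$ and $e\in G(I)$. Then $\{1,\dots,e-1\}$ is spanned by $I$ together with the elements of $G(I)$ smaller than $e$, so $e$ is internally active.

Thus the summand of $B$ is a Koszul complex on the set of internally active elements of $B$. It is exact if this set is nonempty, and is one-dimensional and placed in degree zero otherwise. The number of bases of $\N$ with no internally active element is $\mathrm T_\N(0,1)=\mathrm T_\M(1,0)$.
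\end{proof}

\begin{rem}
The bound for $\Phi(\cV^\vee)$ in Theorem~\ref{thm:degree} also holds on every $W_L$, that is, $H^i(W_L,\Phi(\cV^\vee)\otimes\cL)=0$ for $i\ge d$. Indeed, $\bwedge^j\cQ_L^\vee\otimes\Phi(\cV^\vee)$ is filtered by line bundles $\cO(-h)$ with $h$ nondecreasing and $h(E)=d+j$. So the claim follows from Lemma~\ref{lem:monotone} and \eqref{eq:koszul}.
\end{rem}

\section{Questions}\label{sec:ques}

\subsection{Multiples of tautological classes}
The rigidity in Theorem~\ref{thm:main} fails for multiples of $[\cQ_\M]$. On $\PP^2$, the nef bundles $\cO(1)^{\oplus3}$ and $\cO(2)\oplus T_{\PP^2}(-1)$ have the same $K$-class, and $\cO(1)$ pulls back to the tautological quotient bundle of the uniform matroid $\mathrm U_{2,3}$.

For equivariant bundles the situation is simple. The argument of Proposition~\ref{prop:systems} and Lemma~\ref{lem:notspanned} show that the nef bundles with equivariant class $k[\cQ_\M]$ are those of the spanned systems with dimension function $k\cdot\rk_{\M^\perp}$. Such a system is a multilinear representation of $\M^\perp$.

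\begin{ques}
For which matroids $\M$ is some positive power of $c(\cQ_\M)$ the total Chern class of a nef vector bundle on $X_E$?
\end{ques}

\subsection{Untwisted symmetric powers}
Theorem~\ref{thm:sym} needs no twist by nef line bundles, but it assumes a torus action. Theorem~\ref{thm:main} assumes no torus action, but it uses the twist.

\begin{ques}
Let $\cE$ be a vector bundle with $[\cE]=[\cQ_\M]$ in $K(X_E)$, such that no symmetric power of $\cE$ has higher cohomology. Is $\cE\simeq\cQ_L$ for a realization $L$ of $\M$?
\end{ques}

\subsection{Cohomology of tropical line bundles}
Corollary~\ref{cor:logcan} is only a partial answer to \cite[Question 1.9]{Eur23}, which asks for an intrinsic cohomology theory of tropical line bundles. The complex $\cK$ is self-dual up to a twist and a shift, so the groups $\HH^i(\cK\otimes\cL)$ satisfy Serre duality. However, $\cK$ depends on the order of $E$, and we do not claim that it is a resolution of a sheaf. The tropical initial degeneration of \cite{EFL25} is an actual subscheme of $X_E$, and it also depends on a choice.

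\begin{ques}
Does every loopless matroid admit a Cohen--Macaulay sheaf on $X_E$ that has the same $K$-class as $\cK$ and the same self-duality?
\end{ques}

\end{document}
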